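\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\ex}{ex}

\title{A short proof of the Daugavet equation\\ on nicely embedded spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Werner showed that $\|\Id+T\|=1+\|T\|$ for weakly compact operators and
for operators factoring through a subspace of $c_0$ on a class of spaces
that includes non-discrete function algebras, $L^1$-preduals and certain
$C_\Lambda$-spaces. We derive all cases of his theorem from one
elementary estimate in $c_0(I)$. It replaces both the inductive
construction and the category argument of the earlier proofs, and the
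Baire assumption is no longer needed.
\end{abstract}

\section{Introduction}

Daugavet \cite{Daug} discovered in 1963 that every compact operator $T$
on $C[0,1]$ satisfies
\begin{equation}\label{DE}
\|\Id+T\|=1+\|T\|,
\end{equation}
now called the \emph{Daugavet equation}. On $C(K)$, with $K$ compact and
without isolated points, the same is true of weakly compact operators
\cite{FS} and, by work of Holub and Ansari, of operators factoring
through $c_0$ (see \cite{Ans,Wel}). Werner \cite{W} extended these results
to what he called nicely embedded subspaces of $C^b(S)$, subject to a
non-discreteness condition. The later development of the subject is
described in \cite{KMRW}.

Werner's theorem concerns two classes of operators, and he gives a
separate argument for each. The first class is defined by a continuity
condition and contains the weakly compact operators. For it he reaches a
contradiction by constructing a sequence of points and a nested sequence
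of open sets \cite[Lemma~2.4]{W}. The second consists of the operators
factoring through a subspace of $c_0$. For it he uses a series expansion
and a category argument \cite[Lemma~2.6]{W}. This requires $S$ to be a
Baire space, which in the applications is checked by Choquet's theorem on
extreme boundaries.

Weis and Werner \cite[Section~3]{WW} shortened the category argument and
extended it to operators whose adjoints have separable range, still for
Baire spaces $S$. Both of the original arguments reappear in \cite{Dem}.
Alternatively, one can verify \eqref{DE} for rank-one operators and then
pass to weakly compact operators by means of the dentability of weakly
compact sets \cite{KSSW}, or to operators not fixing $\ell^1$ by means of
an inductive construction and Rosenthal's theorem \cite{Shv}. The
operator classes of \cite{WW,KSSW,Shv} do not contain all of Werner's
first class; see Remark~\ref{rem:ex}.

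The purpose of this note is to prove the whole theorem by one direct
argument. We observe that Werner's continuity condition is itself a
kind of $c_0$-factorisation: it says that the atomic part of the kernel
of $T$ is a weak$^*$ continuous map into the dual of some $c_0(I)$. So
both classes are covered by a single statement about subspaces of
$c_0(I)$, Lemma~\ref{key}, whose proof consists in choosing one almost
norming vector and one point of $S$. This is carried out in Section~2.
In Section~3 we recover the results of \cite{W} on function algebras,
$L^1$-preduals and translation invariant spaces.

The setting, the estimate \eqref{sum} and the reduction of \eqref{DE} to
the diagonal of the kernel are Werner's \cite{Wel,W}; we reprove what we
use. Adding an almost disjoint vector to an almost norming one is a
familiar device in $c_0$. It is the idea of Delpech's proof of Pitt's
theorem \cite{Del}, and it reflects the property $(m_\infty)$ of Kalton
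and Werner \cite{KW}. Our contribution is the common form of the two
hypotheses and the use of this device on the diagonal.

Scalars may be real or complex. An \emph{$L$-projection} on a Banach space
is a projection $\Pi$ with $\|\xi\|=\|\Pi\xi\|+\|\xi-\Pi\xi\|$ for all
$\xi$. Besides elementary duality, Section~2 uses two textbook facts: any
two $L$-projections commute \cite[Th.~I.1.10]{HWW}, and
$T^{**}(X^{**})\subset X$ for a weakly compact operator $T$ on $X$
\cite[Th.~VI.4.2]{DS}. We write $B_X$ for the closed unit ball of $X$,
$L(X)$ for the bounded operators on $X$, and $\ex C$ for the extreme
points of $C$.

\section{Operators on nicely embedded spaces}

We begin with the definitions from \cite{W}. Let $S$ be a nonvoid
Hausdorff space and $J$ a linear isometry from a Banach space $X$ into
$C^b(S)$, the bounded continuous functions on $S$. Put $p_s(x)=(Jx)(s)$,
so that $s\mapsto p_s\in X^*$ is weak$^*$ continuous. The embedding is
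\emph{nice} if, for every $s\in S$,
\begin{itemize}
\item[(N1)] $\|p_s\|=1$,
\item[(N2)] there is an $L$-projection $\Pi_s$ from $X^*$ onto
$\lin\{p_s\}$.
\end{itemize}
Write $s\sim t$ if $\lin\{p_s\}=\lin\{p_t\}$. The non-discreteness
condition is that
\begin{itemize}
\item[(N3)] every equivalence class has empty interior.
\end{itemize}
All three conditions are assumed throughout this section.

Define $\pi_s\in B_{X^{**}}$ by $\Pi_sx^*=\pi_s(x^*)p_s$. Then
\begin{equation}\label{L}
\|x^*\|=|\pi_s(x^*)|+\|x^*-\pi_s(x^*)p_s\| \qquad\forall x^*\in X^*.
\end{equation}
Since $\Pi_s$ and $\Pi_t$ commute, their product is a projection onto the
intersection of their ranges. Hence $\Pi_s\Pi_t=0$ if $s\not\sim t$, while
$\Pi_s=\Pi_t\Pi_s=\Pi_s\Pi_t=\Pi_t$ if $s\sim t$. We fix a set
$D\subset S$ containing exactly one point from each class.

\begin{lemma}\label{atoms}
For every $x^*\in X^*$,
\begin{equation}\label{sum}
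\sum_{d\in D}|\pi_d(x^*)|\le\|x^*\|,
\end{equation}
and $\{t\in S: |\pi_t(x^*)|>\delta\}$ is nowhere dense for every
$\delta>0$.
\end{lemma}

\begin{proof}
Applying \eqref{L} at distinct points $d_1,\dots,d_n\in D$, each time to
the remainder, gives
$\|x^*\|=\sum_j|\pi_{d_j}(x^*)|+\|x^*-\sum_j\Pi_{d_j}x^*\|$, and
\eqref{sum} follows. As $|\pi_t(x^*)|=\|\Pi_tx^*\|$ depends only on the
class of $t$, the set in question is a finite union of classes. Each class
has empty interior, and it is closed, being the preimage of a line under
$t\mapsto p_t$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{key}
Let $I$ be a set, $E$ a closed subspace of $c_0(I)$, and
$R\colon E^*\to X^*$ a bounded operator. Let $s\mapsto a_s$ be a bounded
weak$^*$ continuous map from $S$ to $E^*$. Then
\[
\inf_{t\in U}|\pi_t(Ra_t)|=0
\]
for every nonvoid open set $U\subset S$.
\end{lemma}

\begin{proof}
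We may suppose $\|R\|\le1$. Let $e_i^*\in E^*$ be the coordinate
functionals. The second adjoint of the inclusion $E\subset c_0(I)$ embeds
$E^{**}$ isometrically into $\ell^\infty(I)$, the coordinates of
$z\in E^{**}$ being $z(i)=z(e_i^*)$.

Let $\delta>0$ and $M=\sup_{s\in U}\|a_s\|$. Choose $e\in B_E$ such that
the open set
\[
V=\{s\in U: |a_s(e)|>M-\delta\}
\]
is nonvoid. There are only finitely many $i$ with $|e(i)|>\delta$, so by
Lemma~\ref{atoms} some $t\in V$ satisfies $|\pi_t(Re_i^*)|\le\delta$ for
all these $i$. Put $z=\pi_t\circ R\in B_{E^{**}}$. For each $i\in I$, one of
$|e(i)|$, $|z(i)|$ is at most $\delta$ and the other is at most $1$. Thus
$\|e+\lambda z\|\le1+\delta$ whenever $|\lambda|=1$, and for a suitable
such $\lambda$
\[
M-\delta+|\pi_t(Ra_t)|<|a_t(e)|+|z(a_t)|
=|\langle e+\lambda z,a_t\rangle|\le(1+\delta)M.
\]
Hence $|\pi_t(Ra_t)|<(M+1)\delta$.
\end{proof}

We can now prove Werner's theorem
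\cite[Lemma~2.4, Remark~2.5, Lemma~2.6]{W}. In his version of case (c),
$I$ is countable and $S$ is a Baire space.

\begin{theo}\label{main}
Let $X$ be embedded into $C^b(S)$ so that {\rm(N1)--(N3)} hold. Let
$T\in L(X)$ and $q_s=T^*p_s$. Then $\|\Id+T\|=1+\|T\|$ in each of the
following cases:
\begin{itemize}
\item[\rm(a)] $T$ is weakly compact;
\item[\rm(b)] $s\mapsto\pi_t(q_s)$ is continuous for every $t\in S$;
\item[\rm(c)] $T=T_2T_1$ with bounded operators $T_1\colon X\to E$ and
$T_2\colon E\to X$, where $E$ is a closed subspace of some $c_0(I)$.
\end{itemize}
\end{theo}

\begin{proof}
Case (a) is contained in (b), because then $T^{**}\pi_t\in X$ and
$\pi_t(q_s)=p_s(T^{**}\pi_t)$. In cases (b) and (c) there are $E$, $R$ and
$(a_s)$ as in Lemma~\ref{key} with
\begin{equation}\label{diag}
\pi_t(q_t)=\pi_t(Ra_t)\qquad\forall t\in S.
\end{equation}
Indeed, for (c) take $a_s=T_2^*p_s$ and $R=T_1^*$, so that $Ra_s=q_s$.
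For (b) take $E=c_0(D)$, $E^*=\ell^1(D)$ and
\[
a_s=\bigl(\pi_d(q_s)\bigr)_{d\in D},\qquad
R\alpha=\sum_{d\in D}\alpha(d)p_d.
\]
The map $s\mapsto a_s$ is bounded by \eqref{sum} and coordinatewise
continuous by (b), hence weak$^*$ continuous. Applying $\Pi_t$ to
$Ra_t=\sum_d\Pi_dq_t$ gives \eqref{diag}.

Given $\eps>0$, pick $x\in B_X$ with $\|Tx\|>\|T\|-\eps$. The set
$U=\{s:|q_s(x)|>\|T\|-\eps\}$ is open and nonvoid, since
$q_s(x)=(JTx)(s)$. By Lemma~\ref{key} it contains a point $t$ with
$|\pi_t(q_t)|<\eps$. Using \eqref{L} for $p_t+q_t$ and for $q_t$, we get
\[
\|\Id+T\|\ge\|p_t+q_t\|
=|1+\pi_t(q_t)|+\|q_t\|-|\pi_t(q_t)|>1+\|T\|-3\eps.
\]
Together with the triangle inequality this proves \eqref{DE}.
\end{proof}

\begin{remark}
The proof also covers the sum of an operator of type (b) and one of type
(c). If $E',R',a'_s$ and $E'',R'',a''_s$ give \eqref{diag} for the
summands, use $E=E'\oplus_\infty E''$, $a_s=(a'_s,a''_s)$ and
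$R(\alpha',\alpha'')=R'\alpha'+R''\alpha''$.
\end{remark}

\begin{remark}\label{rem:ex}
On $C([0,1]^2)$ let $(Tf)(u,v)=\int_0^1f(u,w)\,dw$. The measures $q_s$
have no atoms, so (b) holds. But $T$ is the identity on a copy of
$C[0,1]$. It therefore fixes a copy of $\ell^1$, it is not weakly compact,
and $T^*$ has nonseparable range.
\end{remark}

\section{Applications}

For concrete spaces it remains only to check (N1)--(N3). The following
routine criterion handles both function algebras and translation
invariant spaces. Measures on compact spaces are understood to be regular
Borel measures.

\begin{lemma}\label{crit}
Let $K$ be a compact Hausdorff space, $X$ a closed subspace of $C(K)$, and
$S\subset K$ a nonvoid set without isolated points such that
$\|f\|=\sup_S|f|$ for all $f\in X$. Suppose that $\mu(\{s\})=0$ whenever
$\mu\in X^\perp$ and $s\in S$. Then the restriction map $X\to C^b(S)$
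satisfies {\rm(N1)--(N3)}.
\end{lemma}

\begin{proof}
By hypothesis $\pi_s(\mu|_X)=\mu(\{s\})$ is a well-defined linear
functional on $X^*$, and $\pi_s(p_s)=1$. If $\mu$ is a norm-preserving
extension of $x^*\in X^*$, then
\[
\|x^*\|=|\mu(\{s\})|+\|\mu-\mu(\{s\})\delta_s\|
\ge|\pi_s(x^*)|+\|x^*-\pi_s(x^*)p_s\|\ge\|x^*\|,
\]
where the last step uses $\|p_s\|\le1$. Taking $x^*=p_s$ gives (N1), and
then (N2) follows. Since $\pi_s(p_t)=0$ for $t\ne s$, the classes are
singletons, which gives (N3).
\end{proof}

For example, Theorem~\ref{main} applies to $C_0(S)$ when $S$ is a locally
compact Hausdorff space without isolated points. Here $K=S\cup\{\infty\}$,
and the annihilator is spanned by $\delta_\infty$.

Next let $A$ be a function algebra, that is, a closed point-separating
subalgebra of a complex space $C(K)$ with $1\in A$. Its Choquet boundary
is $\partial A=\{k\in K:\delta_k|_A\in\ex B_{A^*}\}$. We need two classical
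facts (\cite{BdL}; see also \cite[Section~4.3]{Dal}). Every $f\in A$
attains its norm on $\partial A$. Moreover, if $W\subset K$ is an open
neighbourhood of $s\in\partial A$, then some $f\in A$ satisfies
$f(s)=\|f\|=1$ and $|f|<1$ outside $W$.

\begin{theo}
If $\partial A$ has no isolated points, then \eqref{DE} holds for all
weakly compact operators on $A$ and for all operators on $A$ factoring
through a subspace of some $c_0(I)$.
\end{theo}

\begin{proof}
Let $\mu\in A^\perp$, and take $s$, $W$ and $f$ as above. From
$\int f^n\,d\mu=0$ we obtain
\[
|\mu(\{s\})|\le|\mu|(W\setminus\{s\})+\int_{K\setminus W}|f|^n\,d|\mu|.
\]
The integral tends to $0$ as $n\to\infty$, and by regularity the other
term is arbitrarily small for suitable $W$. So $\mu(\{s\})=0$, and we can
apply Lemma~\ref{crit} with $S=\partial A$, followed by
Theorem~\ref{main}.
\end{proof}

Now suppose that $X$ is an $L^1$-predual, so that $X^*$ is isometric to
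some $L^1(\nu)$. Give $\ex B_{X^*}$ the weak$^*$ topology, and let
$\ex B_{X^*}/{\sim}$ be its quotient by linear dependence.

\begin{theo}
If $X$ is an $L^1$-predual and $\ex B_{X^*}/{\sim}$ has no isolated
points, then \eqref{DE} holds for all weakly compact operators on $X$ and
for all operators on $X$ factoring through a subspace of some $c_0(I)$.
\end{theo}

\begin{proof}
As in \cite{W}, take $S=\ex B_{X^*}$ and $(Jx)(s)=s(x)$. This is an
isometry by the Krein--Milman theorem, and $p_s=s$ has norm one. An
extreme point $s$ of $B_{L^1(\nu)}$ is supported on an atom, and
multiplication by the indicator function of that atom is an
$L$-projection onto $\lin\{s\}$. Finally, the scalars of modulus one act
on $S$ by homeomorphisms, and their orbits are the classes. A class with
an interior point would therefore be open, and so be an isolated point of
the quotient. Thus (N1)--(N3) hold and Theorem~\ref{main} applies.
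\end{proof}

Lastly, let $G$ be an infinite compact abelian group and $\Lambda$ a
subset of its dual group $\Gamma$. Write $C_\Lambda$ and $M_\Lambda$ for
the spaces of continuous functions and of measures on $G$ whose Fourier
transforms vanish off $\Lambda$. Following \cite{W}, call $\Lambda$ a
\emph{semi-Riesz set} if every measure in $M_\Lambda$ vanishes on
singletons.

\begin{theo}
If $\Gamma\setminus(-\Lambda)$ is a semi-Riesz set, then \eqref{DE} holds
for every $T\in L(C_\Lambda)$ which satisfies {\rm(a)}, {\rm(b)} or
{\rm(c)} of Theorem~\ref{main} with $S=G$.
\end{theo}

\begin{proof}
If $\mu\in C_\Lambda^\perp$, then
$\widehat\mu(-\gamma)=\int\gamma\,d\mu=0$ for all $\gamma\in\Lambda$. So
$\mu$ belongs to $M_{\Gamma\setminus(-\Lambda)}$ and vanishes on
singletons. An infinite compact group has no isolated points, so
Lemma~\ref{crit} applies with $S=K=G$, and Theorem~\ref{main} gives the
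result.
\end{proof}

\end{document}
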